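\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Macdonald--Mehta integral for the exceptional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dual Cauchy identity for Heckman--Opdam polynomials is used to evaluate,
uniformly, the Macdonald--Mehta integral of every deformed root system.
This settles the cases $D(2,1;\la)$, $G(3)$ and $F(4)$, which were left open
when Feigin, Halln\"as and Veselov treated the non-exceptional Lie superalgebras.
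\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macdonald--Mehta integrals}
In 1963 Mehta and Dyson conjectured the value of the Gaussian average of a
power of the Vandermonde product \cite{MD}. Macdonald later proposed an
extension to all finite reflection groups \cite{Mac82}, and this was proved by
Opdam \cite{Op89,Op93}; see also \cite{Et}. We begin with the statement for
Weyl groups.

Let $V$ be an $n$-dimensional Euclidean space. Let $R=-R$ be a finite set of
nonzero vectors in $V$ with multiplicities $m_\alpha=m_{-\alpha}>0$, and put
$m_\alpha=0$ for $\alpha\notin R$. The hyperplanes $\alpha^\perp$ cut $V$ into
open chambers. Fix one of them, $C_+$, and let $R^+$ be the set of
$\alpha\in R$ that are positive on it. We write
\[
\alpha^\vee=\frac{2\alpha}{(\alpha,\alpha)},\qquad
\rho=\frac12\sum_{\alpha\in R^+}m_\alpha\alpha,\qquad
h_\alpha(\xi)=(\xi,\alpha^\vee)+\tfrac12 m_{\alpha/2}
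\]
and
\[
M(R)=\frac1{(2\pi)^{n/2}}\int_V\prod_{\alpha\in R^+}|(\alpha,x)|^{2m_\alpha}\,
\ee^{-(x,x)/2}\,\dd x.
\]

\begin{theorem}[Macdonald--Mehta integral, Opdam \cite{Op89}]\label{thmOp}
If $R$ is a crystallographic root system, not necessarily reduced, and $m$ is
invariant under its Weyl group, then
\begin{equation}\label{MM}
M(R)=\prod_{\alpha\in R^+}\Bigl(\frac{(\alpha,\alpha)}2\Bigr)^{m_\alpha}
\frac{\Gamma(h_\alpha(\rho)+m_\alpha+1)}{\Gamma(h_\alpha(\rho)+1)}.
\end{equation}
\end{theorem}

The weight in $M(R)$ is the square of the ground state of the
Calogero--Moser system of $R$. Chalykh, Feigin and Veselov found such systems
for configurations that are not root systems \cite{CFV}. Sergeev and Veselov
\cite{SV} explained these in terms of Serganova's generalised root systems
\cite{Se}, which are essentially the root systems of the basic classical Lie
superalgebras. One deforms the invariant form and gives each isotropic root
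multiplicity one. The outcome is two infinite series, of types $A$ and $BC$,
and three exceptional families, attached to $D(2,1;\la)$, $G(3)$ and $F(4)$.

Feigin, Halln\"as and Veselov \cite{FHV} introduced Macdonald--Mehta integrals
for such configurations. In their version the weight is inverted and the
contour is shifted off the real space. Up to a constant factor, it is
\[
I(R)=\frac1{(2\pi)^{n/2}}\int_{V+\ii\eta}\prod_{\alpha\in R^+}
\bigl(-\ii(\alpha,z)\bigr)^{-2m_\alpha}\,\ee^{-(z,z)/2}\,\dd z,\qquad\eta\in C_+,
\]
with principal branches. For integer multiplicities they showed that this
integral determines the value of the Baker--Akhiezer function at the origin.
They also evaluated it for the deformed root systems of all
\emph{non-exceptional} superalgebras, using the Dotsenko--Fateev extension of
the Selberg integral \cite{DF}. That integral belongs to the classical series,
and to our knowledge the exceptional families have remained unevaluated.

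We treat all the families at once, using only the following properties.

\begin{definition}\label{def}
A \emph{deformed root system} is a set $R=R_0\sqcup R_1$ as above, contained in
a lattice, such that:
\begin{enumerate}
\item[(D1)] $R_0$ is a crystallographic root system with Weyl group $W$. It
need not be reduced or span $V$. The set $R_1$ is $W$-stable, and
$(\alpha,\beta^\vee)\in\Z$ for $\alpha\in R_1$, $\beta\in R_0$. The only
multiples of $\alpha\in R_1$ in $R$ are $\pm\alpha$.
\item[(D2)] The function $m$ is $W$-invariant and equals $1$ on $R_1$.
\item[(D3)] For $\alpha\in R_1$ and $\gamma\in R\setminus\{\pm\alpha\}$,
\[
\sum_{\delta\in R\cap(\gamma+\Z\alpha)}m_\delta\,(\alpha,\delta)=0.
\]
\end{enumerate}
\end{definition}

Condition (D3) is a form of the main identity of \cite{SV}, and of the string
condition for trigonometric $\vee$-systems \cite{Fe}. We verify it for the five
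families in Section~\ref{secfam}. Our first result is that Macdonald's formula
survives the deformation unchanged.

\begin{theorem}[Deformed Macdonald--Mehta integral]\label{thmM}
Formula \eqref{MM} holds for every deformed root system.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item A root $\alpha\in R_1^+$ contributes the factor
$(\rho,\alpha)+(\alpha,\alpha)/2$. The factors of the roots in $R_0$ also
change, since $\rho$ includes a contribution from $R_1$.
\item The group $W$ does not act transitively on the chambers, so different
choices of $C_+$ give different products. The theorem shows that they are equal.
\item For $R_1=\emptyset$ we recover Theorem~\ref{thmOp}, which is used in the proof.
\end{enumerate}

The shifted integral turns out to be the reciprocal of the real one.

\begin{theorem}[Shifted integral]\label{thmI}
For every deformed root system and every choice of $C_+$, we have $I(R)=1/M(R)$.
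\end{theorem}

For the exceptional superalgebras we obtain the following evaluations. Products
marked $\pm$ run over all choices of signs, and $\av{g}_w=\int gw\big/\!\int w$.

\begin{corollary}[Exceptional integrals]\label{cor}
Let $\la_1,\la_2,\la_3,\ka>0$.

\noindent{\rm(i)} Type $D(2,1;\la)$. With $\sigma=\la_1+\la_2+\la_3$ and
$m_i=\sigma/(2\la_i)-1$,
\begin{multline*}
\int_{\R^3}\prod_\pm(x_3\pm x_1\pm x_2)^2\prod_{i=1}^3|x_i|^{2m_i}
\ee^{-x_i^2/(2\la_i)}\,\dd x\\
=16\,\sigma\prod_{i=1}^3(2\la_i)^{m_i+3/2}\,\Gamma(m_i+3/2).
\end{multline*}

\noindent{\rm(ii)} Type $G(3)$. On $\{(x,y)\in\R^3\times\R: x_1+x_2+x_3=0\}$ let
\[
w=|y|^{3(\ka+2)/\ka}\ee^{-y^2/(2\ka)}\prod_{i=1}^3|x_i|^{2\ka+2}\ee^{-x_i^2/6}
\prod_{i<j}|x_i-x_j|^{2(\ka-1)/3}.
\]
Then
\[
\Bigl\langle\prod_{i=1}^3(y^2-x_i^2)^2\Bigr\rangle_w
=288\,(\ka+1)(\ka+2)(2\ka+1)(2\ka+3)^2(4\ka+3).
\]

\noindent{\rm(iii)} Type $F(4)$. On $\R^3\times\R$ let
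\[
w=|y|^{(3-\ka)/\ka}\ee^{-y^2/(2\ka)}\prod_{i=1}^3|x_i|^{\ka+1}\ee^{-x_i^2/2}
\prod_{i<j}|x_i^2-x_j^2|^{(\ka-1)/2}.
\]
Then
\begin{multline*}
\Bigl\langle\prod_\pm(y\pm x_1\pm x_2\pm x_3)^2\Bigr\rangle_w\\
=4608\,(\ka+1)^2(\ka+2)(\ka+3)(2\ka+1)(2\ka+3)(3\ka+1).
\end{multline*}

\noindent In each case the identity $I(R)=1/M(R)$ holds for all positive values
of the parameters.
\end{corollary}

The normalisations $\int w$ are given by Theorem~\ref{thmOp} for
$G_2\times A_1$ and $B_3\times A_1$.

\subsection{Outline}
In Section~\ref{secHO} we recall what we need about Heckman--Opdam polynomials
and prove a dual Cauchy identity (Theorem~\ref{thmC}), whose terms are indexed
by chambers. In Section~\ref{secM} we apply a differential operator that
annihilates all but one of these terms, and so obtain Theorem~\ref{thmM}.
Section~\ref{secI} derives Theorem~\ref{thmI} from a bilinear identity valid
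for any central real arrangement (Theorem~\ref{thmB}). In Section~\ref{secfam}
we turn to the Lie superalgebras and prove Corollary~\ref{cor}.
Section~\ref{secex} checks two cases directly.

\section{Heckman--Opdam polynomials}\label{secHO}

\subsection{Preliminaries}
Let $R$ be a deformed root system. For a chamber $C$, let $R^+(C)$ and
$R_1^+(C)$ be the sets of roots in $R$ and $R_1$ that are positive on $C$. Put
\[
\rho(C)=\frac12\sum_{\alpha\in R^+(C)}m_\alpha\alpha,\qquad
\la_C=\frac12\sum_{\alpha\in R_1^+(C)}\alpha,\qquad
\rho_0=\frac12\sum_{\beta\in R_0^+}m_\beta\beta.
\]
Then $w\rho(C)=\rho(wC)$ and $w\la_C=\la_{wC}$ for $w\in W$. Let $A$ be the
Weyl chamber of $R_0$ containing $C_+$. For $C\subseteq A$ we have
$\rho(C)=\la_C+\rho_0$. A root $\alpha$ is \emph{indivisible} if
$\alpha/2\notin R$.

We use (D3) in the following form. If $\alpha\in R_1$ and $\phi$ is a function
on $R\setminus\{\pm\alpha\}$ that is constant on cosets of $\Z\alpha$, then
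\begin{equation}\label{string}
\sum_{\gamma\in R\setminus\{\pm\alpha\}}m_\gamma\,(\alpha,\gamma)\,\phi(\gamma)=0.
\end{equation}
If $\phi$ is odd, the sum may be restricted to $\gamma\in R^+$.

\begin{lemma}\label{lemwall}
Let $\alpha\in R^+(C)$ be indivisible, and let $\alpha^\perp$ be a wall of $C$.
Then $(\rho(C),\alpha^\vee)=m_\alpha+2m_{2\alpha}$.
\end{lemma}

\begin{proof}
If $\alpha\in R_0$, then $s_\alpha C$ is the chamber across the wall, so
$s_\alpha$ permutes $R^+(C)\setminus\{\alpha,2\alpha\}$. If $\alpha\in R_1$,
choose $x_0$ in the relative interior of the wall. Then
$R^+(C)\setminus\{\alpha\}=\{\gamma\in R:(\gamma,x_0)>0\}$, and
\eqref{string} applies to the indicator function of this set. In both cases the
roots not proportional to $\alpha$ contribute zero to $(\rho(C),\alpha)$.
\end{proof}

\subsection{Heckman--Opdam polynomials}
The results of this subsection concern $R_0$ only. They may be found in
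\cite{HS,Op89,Op95} and, for Dunkl operators, in \cite{Du}.

Let $P=\{\la\in V:(\la,\beta^\vee)\in\Z\text{ for all }\beta\in R_0\}$, and
write $\ee^\la$ for the function $x\mapsto\ee^{(\la,x)}$. The $W$-invariant
linear combinations of the $\ee^\la$, $\la\in P$, have a basis of
Heckman--Opdam polynomials $P_\la$, indexed by the dominant $\la\in P$. The
exponents of $P_\la$ lie in the convex hull of $W\la$, and $\ee^\la$ has
coefficient $1$. Conversely, the orbit sum of $\ee^\mu$ involves only those
$P_\la$ for which $\la$ lies in the convex hull of $W\mu$. With $\Delta$ the
Laplacian of $V$,
\begin{equation}\label{eig}
LP_\la=(\la,\la+2\rho_0)P_\la,\qquad
L=\Delta+\sum_{\beta\in R_0^+}m_\beta\coth\frac{(\beta,x)}2\,\partial_\beta.
\end{equation}
Opdam's evaluation formula reads
\begin{equation}\label{eval}
P_\la(0)=\prod_{\beta\in R_0^+}
\frac{\Gamma(h_\beta(\la+\rho_0)+m_\beta)\,\Gamma(h_\beta(\rho_0))}
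{\Gamma(h_\beta(\la+\rho_0))\,\Gamma(h_\beta(\rho_0)+m_\beta)}.
\end{equation}

For $v\in V$ the Cherednik and Dunkl operators are
\begin{align*}
Y_v&=\partial_v+\sum_{\beta\in R_0^+}
\frac{m_\beta(\beta,v)}{1-\ee^{-\beta}}(1-s_\beta)-(\rho_0,v),\\
T_v&=\partial_v+\sum_{\beta\in R_0^+}\frac{m_\beta(\beta,v)}{(\beta,x)}(1-s_\beta).
\end{align*}
Each family commutes. A polynomial $F$ on $V$ therefore defines operators
$F(Y)$ and $F(T)$, the linear function $(v,\cdot)$ corresponding to $Y_v$ and
$T_v$. If $F$ is $W$-invariant, then
\begin{equation}\label{FY}
F(Y)P_\la=F(\la+\rho_0)P_\la.
\end{equation}

Finally, let $\av{\cdot}$ be the average for the weight
$\prod_{\beta\in R_0^+}|(\beta,x)|^{2m_\beta}\ee^{-(x,x)/2}$. Let $g$ be a
$W$-invariant homogeneous polynomial annihilated by
\[
L_{\mathrm{rat}}=\Delta+\sum_{\beta\in R_0^+}\frac{2m_\beta}{(\beta,x)}\,\partial_\beta.
\]
Then Dunkl's formula for the norm of a harmonic polynomial gives
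\begin{equation}\label{Dunkl}
\av{g^2}=\bigl(g(T)g\bigr)(0).
\end{equation}

\subsection{A dual Cauchy identity}
Define
\[
D=\prod_{\alpha\in R_1^+}\bigl(\ee^{\alpha/2}-\ee^{-\alpha/2}\bigr).
\]
For each $\beta\in R_0$ there is a chamber $C$ with wall $\beta^\perp$. The
reflection $s_\beta$ permutes $R_1^+(C)$, so it fixes $D$ and $\la_C$. The
exponents of $D$ differ from $\la_C$ by sums of elements of $R_1$. Hence $D$ is
$W$-invariant and, by (D1), its exponents lie in $P$.

\begin{theorem}\label{thmC}
The function $D$ is an eigenfunction of $L$, and
\begin{equation}\label{Cauchy}
D=\sum_{C\subseteq A}\epsilon_C\,P_{\la_C},\qquad
\epsilon_C=(-1)^{|R_1^+(C)\setminus R_1^+|}.
\end{equation}
\end{theorem}

For the two infinite series this is the dual Cauchy identity for Jack
polynomials \cite[Chapter VI]{Mac95} and the Jacobi limit of Mimachi's identity
\cite{Mi}.

\begin{proof}
Write $c_\gamma=\coth((\gamma,x)/2)$. Then
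\[
\frac{LD}{D}=\frac14\sum_{\alpha\in R_1^+}(\alpha,\alpha)
+\frac14\sum_{\substack{\alpha,\alpha'\in R_1^+\\ \alpha\ne\alpha'}}
(\alpha,\alpha')c_\alpha c_{\alpha'}
+\frac12\sum_{\substack{\alpha\in R_1^+\\ \beta\in R_0^+}}
m_\beta(\alpha,\beta)c_\alpha c_\beta.
\]
Since $D$ is a combination of the $P_\la$, the function $LD$ is entire. The
quotient therefore has at most simple poles, along $\ee^\alpha=1$ for
$\alpha\in R_1^+$. The coefficient of $c_\alpha$ is
$\frac12\sum_{\gamma\in R^+\setminus\{\alpha\}}m_\gamma(\alpha,\gamma)c_\gamma$,
and this vanishes on $\ee^\alpha=1$ by \eqref{string}. So $LD/D$ is a rational
function without poles on the torus with character lattice $\Z R$, that is, a
Laurent polynomial. It is bounded at infinity along every generic real ray, and
is therefore a constant $E$.

Put $q(\la)=(\la,\la+2\rho_0)$. Letting $x$ tend to infinity in a chamber
$C\subseteq A$ shows that $E=q(\la_C)$ for every such $C$.

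The exponents of $D$ lie in the $W$-invariant zonotope
$Z=\sum_{\alpha\in R_1^+}[-\alpha/2,\alpha/2]$. Its vertices are the $\la_C$,
with $C$ any chamber, because $\la_C$ is the unique maximiser of $(\cdot,x)$ on
$Z$ for $x\in C$. If $C\subseteq A$, this property also shows that $\la_C$ is
dominant, and that $\la_C$ determines $C$ among the chambers in $A$. Every
vertex has the form $w\la_C$ with $C\subseteq A$, and
$q(w\la_C)\le q(\la_C)=E$ because $\rho_0$ is dominant. As $q$ is strictly
convex, $q<E$ at every point of $Z$ that is not a vertex.

Now expand $D$ in the $P_\la$. Only dominant $\la\in Z$ can occur, and by
\eqref{eig} they satisfy $q(\la)=E$. They are thus dominant vertices, so
$\la=\la_C$ with $C\subseteq A$. A vertex of $Z$ lies in the convex hull of
$W\la_{C'}$ only if it belongs to that orbit. Hence the coefficient of
$P_{\la_C}$ equals the coefficient of $\ee^{\la_C}$ in $D$, which is $\epsilon_C$.
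\end{proof}

\section{Proof of the deformed Macdonald--Mehta integral}\label{secM}

Let $N=|R_1^+|$ and $\Pi(x)=\prod_{\alpha\in R_1^+}(\alpha,x)$, so that
\begin{equation}\label{split}
M(R)=M(R_0)\,\av{\Pi^2}.
\end{equation}
The Taylor series of $D$ at the origin begins with $\Pi$, which is therefore
$W$-invariant. Taking the terms of degree $N-2$ in $LD=ED$ gives
$L_{\mathrm{rat}}\Pi=0$. Hence \eqref{Dunkl} applies to $\Pi$.

Let $F$ be any $W$-invariant polynomial of degree $N$ with top homogeneous part
$\Pi$. The operator $T_v$ lowers degrees by one, while $Y_v-T_v$ does not lower
the order of vanishing at the origin. Since $D$ vanishes there to order $N$, we
have $(F(Y)D)(0)=(\Pi(T)\Pi)(0)$. By \eqref{FY}, \eqref{Dunkl} and \eqref{Cauchy},
\begin{equation}\label{sum}
\av{\Pi^2}=\sum_{C\subseteq A}\epsilon_C\,F(\rho(C))\,P_{\la_C}(0).
\end{equation}

We choose the lower terms of $F$ so that only one summand survives. The
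argument is modelled on Macdonald's computation of Poincar\'e series
\cite{Mac72}. Set
\[
f(\xi)=\prod_{\alpha\in R_1^+}\Bigl((\xi,\alpha)+\frac{(\alpha,\alpha)}2\Bigr)
\prod_{\substack{\beta\in R_0^+\\ \text{indivisible}}}
\Bigl(1+\frac{m_\beta+2m_{2\beta}}{(\xi,\beta^\vee)}\Bigr)
\]
and
\[
F(\xi)=\frac1{|W|}\sum_{w\in W}f(w\xi).
\]
The denominator of $f$ is the basic anti-invariant of $W$, so $F$ is an
invariant polynomial. Its top part is $\Pi$ because $\Pi$ is invariant.

\begin{lemma}\label{lemvan}
For $C\subseteq A$ we have $F(\rho(C))=0$ unless $C=C_+$, and
$F(\rho)=f(\rho)/|W|$.
\end{lemma}

\begin{proof}
The vector $\rho(C)=\la_C+\rho_0$ is strictly dominant, so $f$ is finite at each
point $w\rho(C)=\rho(wC)$. A chamber $C'\ne C_+$ has a wall separating it from
$C_+$. Thus there is an indivisible $\alpha\in R^+$ such that
$-\alpha\in R^+(C')$ and $\alpha^\perp$ is a wall of $C'$. By
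Lemma~\ref{lemwall},
\[
(\rho(C'),\alpha^\vee)=-m_\alpha-2m_{2\alpha}.
\]
So the factor of $f$ indexed by $\alpha$ vanishes at $\rho(C')$. Finally, for
$C\subseteq A$ we have $wC=C_+$ only if $w=1$ and $C=C_+$.
\end{proof}

It follows that
\begin{equation}\label{one}
\av{\Pi^2}=\frac{f(\rho)}{|W|}\,P_{\rho-\rho_0}(0).
\end{equation}
Grouping $\beta$ with $2\beta$ shows that, for strictly dominant $\xi$, the
second product in $f(\xi)$ equals
\[
\prod_{\beta\in R_0^+}\frac{h_\beta(\xi)+m_\beta}{h_\beta(\xi)}.
\]
In the case $R_1=\emptyset$, formula \eqref{one} says that this product equals
$|W|$ at $\xi=\rho_0$. Theorem~\ref{thmOp} may therefore be written as
\[
M(R_0)=|W|\prod_{\beta\in R_0^+}\Bigl(\frac{(\beta,\beta)}2\Bigr)^{m_\beta}
\frac{\Gamma(h_\beta(\rho_0)+m_\beta)}{\Gamma(h_\beta(\rho_0))}.
\]
We substitute this, \eqref{one} and \eqref{eval} into \eqref{split}. The gamma
functions at $\rho_0$ cancel, leaving
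\[
M(R)=\prod_{\alpha\in R_1^+}\Bigl((\rho,\alpha)+\frac{(\alpha,\alpha)}2\Bigr)
\prod_{\beta\in R_0^+}\Bigl(\frac{(\beta,\beta)}2\Bigr)^{m_\beta}
\frac{\Gamma(h_\beta(\rho)+m_\beta+1)}{\Gamma(h_\beta(\rho)+1)}.
\]
This is \eqref{MM}, and Theorem~\ref{thmM} is proved.

\section{Proof of the shifted integral}\label{secI}

\subsection{A bilinear identity}
In this subsection $R=-R$ is an arbitrary finite set of nonzero vectors with
positive multiplicities. For a chamber $C$, let $M_C$ be the contribution of $C$
to $M(R)$. Let $I_C$ be the integral $I(R)$ formed with $C$ in place of $C_+$.
By Cauchy's theorem it does not depend on $\eta\in C$.

\begin{theorem}\label{thmB}
We have $\sum_C M_CI_C=1$.
\end{theorem}

This is a relation of the same kind as the twisted period relations of Cho and
Matsumoto \cite{CM}. We deduce it from the next lemma. The lemma is a case of
the Jacobian identity of Aomoto and Forrester \cite{AF}, which extends a
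one-variable result of Boole. We include a short proof.

\begin{lemma}\label{lemB}
Let $s_\alpha>0$ and $v(x)=\sum_{\alpha\in R^+}s_\alpha\,\alpha/(\alpha,x)$. Then
\[
\int_V\ee^{-|x-v(x)|^2/2}\,\dd x=(2\pi)^{n/2}.
\]
\end{lemma}

\begin{proof}
Let $J_\varepsilon$ be the integral with the extra factor
$\ee^{-\varepsilon^2|x|^2/2}$. Write $\ee^{-|x-v(x)|^2/2}$ as a Fourier integral
over $p\in V$, and rescale $(x,p)\to(x/\varepsilon,\varepsilon p)$. Since $v$ is
homogeneous of degree $-1$, this gives
\begin{gather*}
J_\varepsilon=\frac1{(2\pi)^{n/2}}\int_V\ee^{-\varepsilon^2|p|^2/2}
G_\varepsilon(p)\,\dd p,\\
G_\varepsilon(p)=\int_V\ee^{-|x|^2/2+\ii(p,x)-\ii\varepsilon^2(p,v(x))}\,\dd x.
\end{gather*}
For $p\neq0$ put $x=x_0+tp/|p|$ with $x_0\perp p$. For almost all $x_0$,
\[
(p,v(x))=|p|\sum_{\alpha\in R^+,\ (\alpha,p)\ne0}\frac{s_\alpha}{t+a_\alpha}
\]
with real $a_\alpha$. Hence $\ee^{-\ii\varepsilon^2(p,v(x))}$ is holomorphic and
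bounded by $1$ for $\operatorname{Im}t>0$, and it extends continuously to all
but finitely many real $t$. We may therefore move the $t$-contour to $\R+\ii$,
which yields
\[
|G_\varepsilon(p)|\le(2\pi)^{n/2}\ee^{1/2-|p|}.
\]
As $\varepsilon\to0$ we have
$G_\varepsilon(p)\to(2\pi)^{n/2}\ee^{-|p|^2/2}$. By dominated convergence
$J_\varepsilon\to(2\pi)^{n/2}$. By monotone convergence $J_\varepsilon$ also
tends to the integral in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $\alpha\in R^+(C)$ and $z\in V+\ii C$,
\[
\bigl(-\ii(\alpha,z)\bigr)^{-2m_\alpha}
=\frac1{\Gamma(2m_\alpha)}\int_0^\infty t^{2m_\alpha-1}\ee^{\ii t(\alpha,z)}\,\dd t.
\]
Performing the Gaussian integral over $z$ gives
\[
I_C=\int_{t>0}\exp\biggl(-\frac12\Bigl|\sum_{\alpha\in R^+(C)}t_\alpha\alpha\Bigr|^2\biggr)
\prod_{\alpha\in R^+(C)}\frac{t_\alpha^{2m_\alpha-1}\,\dd t_\alpha}{\Gamma(2m_\alpha)}.
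\]
Fix $x\in C$ and substitute $t_\alpha=s_\alpha/(\alpha,x)$. The vector
$\alpha/(\alpha,x)$ is unchanged by $\alpha\to-\alpha$, so
\[
I_C\prod_{\alpha\in R^+}|(\alpha,x)|^{2m_\alpha}
=\int_{s>0}\ee^{-|v(x)|^2/2}
\prod_{\alpha\in R^+}\frac{s_\alpha^{2m_\alpha-1}\,\dd s_\alpha}{\Gamma(2m_\alpha)}.
\]
The right-hand side no longer refers to $C$. Multiply by
$(2\pi)^{-n/2}\ee^{-|x|^2/2}$, integrate over $x\in C$ and sum over $C$. Since
$(x,v(x))=\sum_\alpha s_\alpha$, we obtain
\[
\sum_CM_CI_C=\int_{s>0}\biggl[\frac1{(2\pi)^{n/2}}\int_V\ee^{-|x-v(x)|^2/2}\dd x\biggr]
\prod_{\alpha\in R^+}\frac{s_\alpha^{2m_\alpha-1}\ee^{-s_\alpha}\,\dd s_\alpha}{\Gamma(2m_\alpha)}.
\]
By Lemma~\ref{lemB} this equals $1$.
\end{proof}

\subsection{Crossing a wall}
Now let $R$ be a deformed root system. We show that $I_C$ is independent of
$C$; compare the independence of the contour in \cite{FHV}. It suffices to
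consider two chambers $C$ and $C'$ with a common wall $\alpha^\perp$. If
$\alpha\in R_0$, then $C'=s_\alpha C$ and $I_C=I_{C'}$ by symmetry.

Let $\alpha\in R_1^+(C)$. Because $m_\alpha=1$, both integrals have the
integrand $-g(z)/(\alpha,z)^2$, where
\[
g(z)=\ee^{-(z,z)/2}\prod_{\gamma\in R^+(C)\setminus\{\alpha\}}
\bigl(-\ii(\gamma,z)\bigr)^{-2m_\gamma}.
\]
Choose $\eta_0$ in the relative interior of the wall, and take
$\eta=\eta_0\pm\varepsilon\alpha$ for the two contours. Write $z=z_0+t\alpha$
with $z_0\in\alpha^\perp+\ii\eta_0$. The function $g$ is holomorphic between the
two $t$-contours. The $t$-integrals therefore differ by a residue at $t=0$,
which is a multiple of
\[
\partial_\alpha g(z_0)=-2g(z_0)\sum_{\gamma\in R^+(C)\setminus\{\alpha\}}
\frac{m_\gamma(\alpha,\gamma)}{(\gamma,z_0)}.
\]
This vanishes by \eqref{string}. Hence all the $I_C$ equal $I(R)$, and
Theorem~\ref{thmB} becomes $I(R)M(R)=1$. This proves Theorem~\ref{thmI}.

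\section{The Lie superalgebra families}\label{secfam}

\subsection{The string condition}
We list the deformed root systems of \cite{SV}, for positive definite forms.
Conditions (D1) and (D2) are immediate whenever the multiplicities are
positive. In each case $R_1$ is the union of the $W$-orbits of $\pm\alpha$ for a
single root $\alpha$. To verify (D3) it is enough to split
$R\setminus\{\pm\alpha\}$ into subsets, each within a coset of $\Z\alpha$, on
which $\sum m_\delta(\alpha,\delta)=0$. We omit roots orthogonal to $\alpha$,
and give the other subsets up to sign.

\smallskip\noindent\emph{Types $BC$ and $A$.}
Take orthogonal vectors $e_i$, $f_j$ with $(e_i,e_i)=1$ and $(f_j,f_j)=\ka$. The
set $R_1$ consists of the $\pm e_i\pm f_j$. The roots $e_i\pm e_j$,
$f_i\pm f_j$, $e_i$, $2e_i$, $f_j$, $2f_j$ of $R_0$ have multiplicities
$\ka$, $1/\ka$, $p$, $q$, $p'$, $q'$, where $p=\ka p'$ and $2q+1=\ka(2q'+1)$.
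For $\alpha=e_1-f_1$ and $j\neq1$ the subsets are
\[
\{e_1\pm e_j,f_1\pm e_j\},\quad\{e_1\pm f_j,f_1\pm f_j\},\quad
\{e_1,f_1\},\quad\{2e_1,e_1+f_1,2f_1\}.
\]
The sums are $\ka-\ka$, $1-1$, $p-\ka p'$ and $2q+1-\ka-2\ka q'$, all zero. Type
$A$ is the subsystem formed by the differences of basis vectors.

\smallskip\noindent\emph{Type $D(2,1;\la)$.}
Take orthogonal $e_1,e_2,e_3$ with $(e_i,e_i)=\la_i$. The roots $\pm2e_i$ have
multiplicity $m_i=\sigma/(2\la_i)-1$, and $R_1=\{\pm e_1\pm e_2\pm e_3\}$. For
$\alpha=e_1+e_2+e_3$ the subsets are $\{2e_i,2e_i-\alpha\}$, with sums
$2\la_im_i+2\la_i-\sigma=0$.

\smallskip\noindent\emph{Type $G(3)$.}
Take $e_1+e_2+e_3=0$ with $(e_i,e_i)=2$ and $(e_i,e_j)=-1$. Take $f$ orthogonal
to these, with $(f,f)=\ka$. Then $R_1=\{\pm e_i\pm f\}$, and the roots $e_i$,
$e_i-e_j$, $f$, $2f$ of $R_0=G_2\times BC_1$ have multiplicities
\[
a=\ka+1,\qquad d=\frac{\ka-1}3,\qquad b=\frac{2(\ka+1)}\ka,\qquad c=\frac{2-\ka}{2\ka}.
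\]
For $\alpha=e_1+f$ and $\{i,j\}=\{2,3\}$ the subsets are
\[
\{e_1,-f\},\quad\{e_1-f,-2f\},\quad\{e_i,f-e_j\},\quad\{e_i+f,e_i-e_1\}.
\]
The sums are $2a-\ka b$, $2-\ka-2\ka c$, $\ka+1-a$ and $\ka-1-3d$, all zero.

\smallskip\noindent\emph{Type $F(4)$.}
Take orthonormal $e_1,e_2,e_3$, and $e_4$ orthogonal to them with
$(e_4,e_4)=\ka$. Then $R_1=\{\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)\}$. For
$i,j\le3$, the roots $e_i$, $e_i\pm e_j$, $e_4$ of $R_0=B_3\times A_1$ have
multiplicities
\[
a=\frac{\ka+1}2,\qquad c=\frac{\ka-1}4,\qquad b=\frac{3-\ka}{2\ka}.
\]
For $\alpha=\frac12(e_1+e_2+e_3+e_4)$ the subsets are $\{\beta,\beta-\alpha\}$
with $\beta=e_i$, $e_i+e_j$ or $e_4$. The sums are
$(m_\beta+1)(\alpha,\beta)-(\ka+3)/4$, where $(\alpha,\beta)=1/2$, $1$, $\ka/2$
respectively. All three vanish.

\subsection{Proof of Corollary~\ref{cor}}
Assume first that all multiplicities are positive. In the three exceptional
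cases put $f=e_3$, $f$ and $e_4/2$ respectively. Choose $C_+$ so that $(f,x)$ is
much larger than the other coordinates. Then $\rho-\rho_0=jf$, where
$j=N/2=2,3,4$. The only roots of $R_0^+$ not orthogonal to $f$ are multiples of
$f$. Write $p=m_f$ and $q=m_{2f}$, and let $(u)_j=u(u+1)\cdots(u+j-1)$. Dividing
\eqref{MM} for $R$ by \eqref{MM} for $R_0$ and using the duplication formula, we find
\begin{equation}\label{rank1}
\av{\Pi^2}=\frac{4^j\,(p+q+\frac12)_j}{(p+2q+j+1)_j}
\prod_{\alpha\in R_1^+}\Bigl((\rho,\alpha)+\frac{(\alpha,\alpha)}2\Bigr).
\end{equation}

For $D(2,1;\la)$ the fraction in \eqref{rank1} is
$4(\la_1+\la_2)/(\sigma+2\la_3)$. The four remaining factors are
$\sigma+2\la_3$, $2(\la_1+\la_3)$, $2(\la_2+\la_3)$ and $\sigma$. Thus
\begin{equation}\label{D21}
\av{\Pi^2}=16\,\sigma(\la_1+\la_2)(\la_1+\la_3)(\la_2+\la_3).
\end{equation}
Since $\sigma-\la_i=2\la_i(m_i+1/2)$, this gives (i).

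For $G(3)$ the fraction is
\[
\frac{96(\ka+1)(2\ka+3)(4\ka+3)}{(3\ka+2)(5\ka+4)(7\ka+4)}.
\]
The positive short roots of $G_2$ pair with $\rho$ to give $\ka+1$, $2\ka$ and
$3\ka+1$. Also $(\rho,f)+(\alpha,\alpha)/2=4\ka+3$. The six remaining factors are therefore
\[
5\ka+4,\quad3\ka+2,\quad6\ka+3,\quad2\ka+3,\quad7\ka+4,\quad\ka+2,
\]
and (ii) follows.

For $F(4)$ the fraction is $48(2\ka+3)/((5\ka+3)(7\ka+3))$. The values of
$4(\rho,e_i)$ for $i=1,\dots,4$ are $3\ka-1$, $2\ka$, $\ka+1$ and $7\ka+3$. The
eight remaining factors are $1/8$ times
\[
14\ka+6,\ \ 2\ka+6,\ \ 12\ka+4,\ \ 4\ka+8,\ \ 10\ka+6,\ \ 6\ka+6,\ \ 8\ka+4,\ \ 8\ka+8.
\]
The product inside the average in (iii) is $2^{16}\Pi^2$, and (iii) follows.

It remains to drop the positivity of the multiplicities. For positive $\la_i$
and $\ka$, any negative exponents in the weights belong to mutually orthogonal
subsystems of type $A_1$, $A_2$ or $D_3=A_3$. Their multiplicities exceed
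$-1/2$, $-1/3$ and $-1/4$ respectively, which are the convergence thresholds for
the Mehta integral. The real integrals are thus analytic in the parameters
throughout the stated range, and so are the shifted integrals. The
multiplicities are positive on a nonempty open part of this connected range, so
all the identities extend. \qed

\section{Two simple examples}\label{secex}

\subsection{The case $D(2,1;\la)$}
Here \eqref{Dunkl} can be evaluated by hand. With $x_i=(e_i,x)$,
\[
\Pi=\sum_ix_i^4-2\sum_{i<j}x_i^2x_j^2.
\]
The Dunkl operators act on one variable at a time, and
\[
T_{e_i}^2x_i^2=2\la_i(\sigma-\la_i),\qquad
T_{e_i}^4x_i^4=8\la_i^2(\sigma^2-\la_i^2).
\]
Hence
\[
\av{\Pi^2}=8\sum_i\la_i^2(\sigma^2-\la_i^2)
+16\sum_{i<j}\la_i\la_j(\sigma-\la_i)(\sigma-\la_j).
\]
This simplifies to
$16\sigma\bigl(\sigma\sum_{i<j}\la_i\la_j-\la_1\la_2\la_3\bigr)$, which equals
the right-hand side of \eqref{D21}.

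\subsection{The case $F(4)$ with $\ka=1$}
Now $a=b=1$ and $c=0$. The roots of nonzero multiplicity form an ordinary root
system of type $D_4$, with all roots of length $1$ and multiplicity $1$. Its
degrees are $2,4,4,6$, so the classical Macdonald--Mehta integral gives
\[
M(R)=2^{-12}\,2!\,4!\,4!\,6!,\qquad M(R_0)=1.
\]
The average in Corollary~\ref{cor}(iii) must therefore be
$2^{16}M(R)=13\,271\,040$. The product formula gives
$4608\cdot4\cdot3\cdot4\cdot3\cdot5\cdot4$, which is the same number.

\end{document}
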